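\documentclass{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{\mathcal{S}m_G}
\newcommand{\IG}{\mathcal{I}_G}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
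\newcommand{\cD}{\mathcal{D}}
\newcommand{\s}{\colon\,}

\begin{document}

\title[Homotopy invariant representations and extensions]{Homotopy invariant
representations of field automorphism groups and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic zero, let $F$ be an
algebraically closed extension of countably infinite transcendence degree, and
let $G=\Aut(F/k)$. The category $\Sm$ of smooth representations of $G$ was
developed by Rovinsky as a linear model for birational geometry over $k$, see
[R1] and [R2]. Its Serre subcategory $\IG$ of homotopy invariant
representations contains the Chow groups $CH^q(X_F)_\Q$ of smooth
$k$-varieties and the representations attached to pure motives. Jannsen and
Rovinsky conjectured in [JR, 3.10] that
\[
\Ext^*_{\IG}(W,V)=\Ext^*_{\Sm}(W,V)\qquad\text{for all $W,V$ in $\IG$.}
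\]
They established this in degrees at most one, and in all degrees when $W$ is
trivial. In this paper we show that the conjecture is false.

The obstruction comes from higher Chow groups. To each variety $X$ corresponds
a projective object $C_X$ of $\IG$. For a smooth projective surface $X$ and any
$V$ in $\IG$, Theorem \ref{thm-inject} gives an injection
\[
\Hom_G(CH^2(X_F,1)_\Q,V)\longrightarrow \Ext^2_{\Sm}(C_X,V).
\]
For suitable products of two elliptic curves and $V=\Q$, Beilinson's regulator
shows that the source is non-zero. So the conjecture fails over every $k$, in
the first degree that was open. When $k$ embeds in $\C$ it fails even with $W$
irreducible and admissible and $V$ trivial, see Theorem \ref{thm-counter}. Curves
give no such examples: by Theorem \ref{thm-level}, the conjecture holds in all
degrees when $W$ has level at most one.

We also settle the question studied in [R3]. A homotopy invariant
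representation has the same fixed vectors over $k(t_1,\dots,t_n)$ as over $k$.
Rovinsky calls the latter property being constant on the projective spaces, and
notes that it is a priori weaker. He shows that the adjoint functors defined by
the two properties agree on representations of level one and on those related
to closed differential forms. Theorem \ref{thm-detect} shows that the two
properties are equivalent.

Some of our definitions are modeled on Shipley's work on symmetric spectra
[Sh], which builds on B\"okstedt's construction [B\"o]. There, stable
equivalences are defined by mapping into $\Omega$-spectra. A telescope does not
detect them, because it forgets the action of the injections between finite
sets. The homotopy colimit over all injections does, and it can be computed on
free objects. Here field embeddings take the place of injections, homotopy
invariant representations take the place of $\Omega$-spectra, and the
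representations $\Psi_X$ of generic zero-cycles are the free objects. Homotopy
invariance turns out to be the condition that a telescope agree with a homotopy
colimit over injections. The conjecture of Jannsen and Rovinsky amounts to
saying that each map $\Psi_X\to C_X$ is a stable equivalence, and the homotopy
colimit over field embeddings reflects the failure of this, see Corollary
\ref{cor-hocolim}.

The reason for looking at $CH^2(X,1)$ comes from Kahn and Sujatha [KS1], [KS2].
Their birational motives have higher homology related to indecomposable higher
Chow cycles. We do not use their theory, and we do not determine the groups
$\Ext^*_{\Sm}(C_X,V)$ completely, see Remark \ref{rem-open}.

{\em Outline.}
Section \ref{basics} recalls the facts about smooth representations that we
need, and introduces stable equivalences and the homotopy colimit $D$. The
criterion for homotopy invariance is proved in section \ref{detect}. The results
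on extension groups are stated in section \ref{ext-main} and deduced there from
three propositions. These concern curves, a moving lemma on surfaces, and the
regulator, and their proofs occupy the last three subsections.

\section{Basic definitions}\label{basics}

The first subsection fixes notation and lists the results of Rovinsky which are
used later. In \ref{sec-stable} we show that free representations can be used to
compute extensions by homotopy invariant ones. In \ref{sec-hocolim} we express
extensions by $\Q$ in terms of homotopy colimits.

\subsection{Smooth representations}\label{sec-smooth}
All representations are over $\Q$, and $A_\Q$ means $A\otimes\Q$. Unless another
base is named, fields and embeddings are over $k$. A \emph{function field} is a
finitely generated extension of $k$. For $K\subseteq F$ put $G_K=\Aut(F/K)$, and
for a representation $W$ put $W(K)=W^{G_K}$.

\begin{definition}
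A representation $W$ of $G$ is \emph{smooth} if it is the union of the $W(K)$
over the function fields $K\subset F$. A smooth representation is
\emph{admissible} if each of these spaces is finite dimensional. It is
\emph{homotopy invariant} if $W(K)=W(K(t))$ for every function field $K\subset
F$ and every $t\in F$ transcendental over $K$.
\end{definition}

Any embedding of a function field $K\subset F$ into $F$ extends to an element of
$G$. So it can be applied to a vector of $W(K)$. In particular, if $t$ and $t'$
are $n$-tuples, each algebraically independent over $K$, then a vector
$w=w(t)$ in $W(K(t))$ determines a vector $w(t')$ in $W(K(t'))$.

\begin{definition}
The \emph{free} representation $\Psi_K$ on a function field $K$ has as basis the
embeddings $K\to F$. For an irreducible variety $X$ put $\Psi_X=\Psi_{k(X)}$.
Its basis is the set of points of $X(F)$ which are generic over $k$. For a
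disjoint union of varieties take the direct sum.
\end{definition}

Thus $\Hom_G(\Psi_K,W)=W(K)$ for $K\subset F$, and $\Psi_X$ is covariant for
dominant maps. The following statements are from [R1, \S6]. See also [R2, 2.5]
and, for the last one, [R3, 1.1].

\begin{theorem}[Rovinsky]\label{rov}
\begin{enumerate}
\item The homotopy invariant representations form a Serre subcategory $\IG$ of
$\Sm$. They satisfy $W(L)=W(L')$ for every purely transcendental extension
$L'/L$ inside $F$.
\item The inclusion of $\IG$ has a left adjoint $\mathcal I$. The objects
$C_X=\mathcal I\Psi_X$ are projective generators of $\IG$.
\item For $X$ smooth and projective, the class map factors as a composite of
surjections $\Psi_X\to C_X\xrightarrow{q}CH_0(X_F)_\Q$. If $X$ is a curve then
$q$ is an isomorphism.
\item For a simple abelian variety $A$ over $k$, the representation $A(F)/A(k)$
is an irreducible object of $\IG$.
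\end{enumerate}
\end{theorem}

Suppose $k'\subset F$ is algebraically closed and of finite transcendence degree
over $k$. Then $F/k'$ satisfies our standing assumptions, and by (1) a homotopy
invariant representation of $G$ restricts to one of $G_{k'}$.

\begin{lemma}\label{support}
Let $W$ be smooth and let $K\subset F$ be a function field. Let $t$ and $t'$ be
$n$-tuples which together are algebraically independent over $K$, and let $w\in
W(K(t))$. For every $g\in G_K$, the vector $gw-w$ lies in the subrepresentation
generated by $w(t)-w(t')$. In particular $w\in W(K)$ if $w(t)=w(t')$.
\end{lemma}

\begin{proof}
Choose $t''$ algebraically independent over $K(t,gt)$. Both $(t,t'')$ and
$(gt,t'')$ are conjugate to $(t,t')$ under $G_K$. So $w-w(t'')$ and $gw-w(t'')$
are translates of $w(t)-w(t')$.
\end{proof}

\subsection{Stable equivalences}\label{sec-stable}
From now on $\Ext$ without a subscript is taken in $\Sm$. Complexes are
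homologically graded and bounded below.

\begin{definition}
A map of complexes of smooth representations is a \emph{stable equivalence} if
it induces an isomorphism on the hyperext groups $\Ext^*(-,V)$ for every $V$ in
$\IG$.
\end{definition}

Any quasi-isomorphism is a stable equivalence. The next proposition supplies
other examples. It is essentially [JR, 3.8]. We give a proof since we need it
over arbitrary function fields.

\begin{proposition}\label{acyclic}
If $V$ is in $\IG$ and $i>0$, then $\Ext^i(\Psi_K,V)=0$ for every function field
$K$.
\end{proposition}

\begin{proof}
Let $K'/K$ be finitely generated. Let $S_p$ be the set of tuples
$(\iota;y_1,\dots,y_p)$, where $\iota\s K\to F$ is an embedding and the $y_j\s
K'\to F$ are extensions of $\iota$ whose images are algebraically independent
over $\iota(K)$. Each $\Q[S_p]$ is a direct sum of free representations. The
alternating sum of the maps omitting one $y_j$ defines a complex
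\begin{equation}\label{cech}
\cdots\to\Q[S_2]\to\Q[S_1]=\Psi_{K'}\to\Q[S_0]=\Psi_K\to0 .
\end{equation}
It is exact. Indeed, a cycle lying over a fixed $\iota$ bounds the chain obtained
by inserting in front a new $y$ independent of all those which occur in it.

The complex stays exact after applying $\Hom_G(-,V)$. To see this, choose a
transcendence basis $x$ of $K'/K$ and put $m=[K':K(x)]$. Given an equivariant
function $c\s S_{p+1}\to V$, define
\[
(hc)(\iota;y_1,\dots,y_p)=\frac1m\sum_{y(x)=t}c(\iota;y,y_1,\dots,y_p).
\]
Here $t$ is algebraically independent over the field $L$ generated by the images
of $\iota$ and the $y_j$, and $y$ runs through the $m$ extensions of $\iota$ with
$y(x)=t$. The sum lies in $V(L(t))=V(L)$, so it does not depend on $t$. We may
therefore use the same $t$ for a tuple and for all of its faces. This gives
$hd+dh=1$.

Now use induction on $i$. A class $\alpha\in\Ext^i(\Psi_K,V)$ dies after pulling
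back along some surjection onto $\Psi_K$. Lifting the generator of $\Psi_K$ shows
that $\alpha$ dies on $\Psi_{K'}$ for some $K'$. The resolution (\ref{cech})
gives a spectral sequence
\[
E_1^{p,j}=\Ext^j(\Q[S_{p+1}],V)\Longrightarrow\Ext^{p+j}(\Psi_K,V).
\]
The rows with $0<j<i$ vanish by induction, and $E_2^{i,0}=0$ by the previous
paragraph. So $\Ext^i(\Psi_K,V)\to\Ext^i(\Psi_{K'},V)$ is injective and
$\alpha=0$.
\end{proof}

\begin{corollary}\label{termwise}
A map of complexes which in each degree is a direct sum of maps
$\Psi_{K(t_1,\dots,t_n)}\to\Psi_K$ is a stable equivalence.
\end{corollary}

\begin{proof}
By Proposition \ref{acyclic} the hyperext groups are computed by applying
$\Hom_G(-,V)$ in each degree, and this gives an isomorphism of complexes.
\end{proof}

\begin{remark}
By Proposition \ref{acyclic}, the map $\Psi_X\to C_X$ is a stable equivalence
exactly when $\Ext^i(C_X,V)=0$ for all $i>0$ and all $V$ in $\IG$. Since the
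$C_X$ are projective generators, the conjecture of Jannsen and Rovinsky says that
this happens for every $X$.
\end{remark}

\subsection{Homotopy colimits}\label{sec-hocolim}
By the homotopy colimit of a diagram of vector spaces we mean the usual chain
complex whose homology groups are the derived functors $\colim^s$. Let $\F$ be
the category of function fields and embeddings. A diagram $P$ over $\F$ has a
value $P(F)=\colim_{K\subset F}P(K)$, which is a smooth representation.
Conversely, a smooth representation $W$ gives a diagram
$\underline W\s K\mapsto\Hom_G(\Psi_K,W)$ with $\underline W(F)=W$.

\begin{definition}
For $W$ in $\Sm$, put $DW=\hocolim^{\F}\underline W$.
\end{definition}

A result of Jeff Smith, included in [Sh], recovers a homotopy colimit over finite
sets and injections from the value of the diagram on a countable set. Here is the
counterpart for fields.

\begin{proposition}\label{smith}
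For any diagram $P$ over $\F$, the space $\Ext^s(P(F),\Q)$ is naturally the dual
of $\colim^s_\F P$. Hence $D$ takes stable equivalences between smooth
representations to quasi-isomorphisms.
\end{proposition}

\begin{proof}
The free diagram $\Q[\Hom_\F(K,-)]$ is projective. Its colimit is $\Q$ and its
value at $F$ is $\Psi_K$. Resolve $P$ by sums $P_s$ of free diagrams. Evaluation
at $F$ is a filtered colimit, so $P_\bullet(F)$ resolves $P(F)$. By Proposition
\ref{acyclic}, the complex $\Hom_G(P_\bullet(F),\Q)$ computes $\Ext^*(P(F),\Q)$.
This complex is the dual of $\colim_\F P_\bullet$.
\end{proof}

\section{Detecting homotopy invariance}\label{detect}

The definition of $\IG$ involves all function fields. In this section we show
that it is enough to look at one diagram, indexed by the category $I$ of the
finite sets ${\bf n}=\{1,\dots,n\}$, $n\ge0$, and their injections.

\subsection{Main statements and proofs}
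Fix algebraically independent elements $t_1,t_2,\dots$ of $F$ and put
$K_n=k(t_1,\dots,t_n)$. For a smooth representation $W$ the spaces $W_n=W(K_n)$
form a diagram over $I$. Its telescope along the standard inclusions is
quasi-isomorphic to the union $QW=\bigcup_nW_n$. The monoid $M$ of injective
self-maps of $\{1,2,\dots\}$ acts on $QW$.

\begin{theorem}\label{thm-detect}
For a smooth representation $W$ the following conditions are equivalent.
\begin{enumerate}
\item $W$ is homotopy invariant.
\item $W$ is constant on the projective spaces, {\it i.e.,} $W_n=W_0$ for all
$n$.
\item The map from the telescope to $\hocolim^IW_n$ is a quasi-isomorphism.
\item $M$ acts trivially on $QW$.
\end{enumerate}
\end{theorem}

Conditions (3) and (4) imitate semistability for symmetric spectra, in the forms
given by Shipley [Sh] and Schwede [Sc] respectively. The proof depends on the
next proposition, which is proved in subsection \ref{sec-trace}.

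\begin{proposition}\label{trace}
Let $W$ be smooth, let $K\subset F$ be a function field, let $t,t'\in F$ be
algebraically independent over $K$, and let $w\in W(K(t))$. There are a function
field $L\subset F$ purely transcendental over $k$, a vector $v\in W(L)$, and an
element $g\in G$ such that $w(t)-w(t')=v-gv$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-detect}]
Clearly (1) implies (2). If (2) holds then the diagram is constant, and (3)
follows since $I$ has an initial object. If (3) holds then $QW\to\colim_IW_n$ is
injective, which gives (4). If (4) holds then
$w(t_1,\dots,t_n)=w(t_{n+1},\dots,t_{2n})$ for all $w\in W_n$, and Lemma
\ref{support} gives (2).

Finally assume (2) and let $w\in W(K(t))$. The field $L$ of Proposition
\ref{trace} is conjugate to some $K_n$, so $v$ is fixed by $G$. Hence
$w(t)=w(t')$, and $w\in W(K)$ by Lemma \ref{support}.
\end{proof}

This leads to a formula for the left adjoint $\mathcal I$.

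\begin{corollary}\label{cor-formula}
For any smooth $W$ we have $\mathcal IW=W/W'$, where $W'$ is the
subrepresentation generated by the kernel of $QW\to\colim_IW_n$.
\end{corollary}

\begin{proof}
Every map from $W$ to an object of $\IG$ kills $W'$. So we only have to check
condition (2) for $W/W'$. Lift a vector of $(W/W')_n$ to $w\in W(K)$ for some
function field $K\supseteq K_n$. Choose an intermediate field $L$, purely
transcendental over $K_n$, over which $K$ is finite. The average of $w$ over
$G_L/G_K$ is another lift, $v\in W(L)$. Since $L$ is conjugate to some $K_N$,
Lemma \ref{support} shows that $gv-v\in W'$ for every $g\in G$.
\end{proof}

Rovinsky showed that admissible representations are homotopy invariant.
Combining his argument [R3, 1.2] with Theorem \ref{thm-detect}, we see that
finiteness is only needed on the fields $K_n$.

\begin{corollary}
If $W$ is smooth and each $W_n$ is finite dimensional, then $W$ is homotopy
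invariant.
\end{corollary}

\begin{proof}
Let $L\subset K_{2n}$ be the fixed field of the involution which exchanges $t_i$
and $t_{n+i}$ for all $i\le n$. It is generated by the $2n$ elements
$t_i+t_{n+i}$ and $(t_1-t_{n+1})(t_i-t_{n+i})$, so it is conjugate to $K_{2n}$.
Counting dimensions gives $W(L)=W_{2n}$. Thus the involution fixes every $w\in
W_n$, and $w\in W_0$ by Lemma \ref{support}.
\end{proof}

\subsection{Proof of Proposition \ref{trace}}\label{sec-trace}
We take a trace down to a purely transcendental field. It is arranged so that
each term of the trace has its own variable, which can then be changed without
disturbing the other terms.

\begin{proof}[Proof of Proposition \ref{trace}]
Choose a subfield $L_0\subseteq K$ which is purely transcendental over $k$ and
has $[K:L_0]=m<\infty$. Let $e_1,\dots,e_m$ be a basis of $K$ over $L_0$. Let
$\iota_1,\dots,\iota_m$ be the $L_0$-embeddings of $K$ in $F$, with $\iota_1$ the
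inclusion. Put $\tau_1=t$ and choose $\tau_2,\dots,\tau_m$ algebraically
independent over $K(t,t')$. The matrix $(\iota_i(e_j))$ is invertible, so the
equations
\[
\tau_i=\sum_j\iota_i(e_j)s_j
\]
define elements $s_1,\dots,s_m$ of $F$ which are algebraically independent over
$K$. The field $L=L_0(s_1,\dots,s_m)$ is purely transcendental over $k$.

Let $w_i$ be the image of $w$ under the embedding of $K(t)$ which extends
$\iota_i$ and sends $t$ to $\tau_i$. An element of $G_L$ permutes the $\iota_i$,
and it permutes the $\tau_i$ in the same way. So $v=\sum_iw_i$ lies in $W(L)$.
Choose $g\in G$ which fixes the algebraic closure of $K$, fixes
$\tau_2,\dots,\tau_m$, and sends $t$ to $t'$. Then $gw_i=w_i$ for $i>1$, so
$v-gv=w(t)-w(t')$.
\end{proof}

\section{Extension groups}\label{ext}

We now compare extension groups in $\IG$ and in $\Sm$. The map $\Psi_X\to C_X$ is
a stable equivalence when $X$ is a curve. For a surface, the higher Chow group
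$CH^2(X_F,1)$ can prevent this.

\subsection{Main statements and proofs}\label{ext-main}

\begin{definition}
An object $W$ of $\IG$ has \emph{level at most one} if $W/W^G$ is a direct sum of
representations $A(F)/A(k)$, with each $A$ a simple abelian variety over $k$.
\end{definition}

\begin{theorem}\label{thm-level}
Let $W$ and $V$ be in $\IG$, with $W$ of level at most one. Then
$\Ext^i_{\IG}(W,V)\to\Ext^i_{\Sm}(W,V)$ is an isomorphism for all $i$. Both
groups vanish for $i\ge2$.
\end{theorem}

Now let $X$ be a smooth projective irreducible surface over $k$. The rational
Gersten complex of the sheaf $\K_2$ on $X_F$ is
\[
K_2(F(X))_\Q\xrightarrow{\ \partial\ }Z_1=\bigoplus_CF(C)^\times_\Q
\xrightarrow{\ \dv\ }Z_0=\Q[X(F)].
\]
Here $C$ runs through the irreducible curves on $X_F$ and $\partial$ is the tame
symbol. By Quillen [Q, \S7] this complex computes $H^*(X_F,\K_2)_\Q$. Write $H_X$
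for its middle cohomology, which is also $CH^2(X_F,1)_\Q$, and write $N$ for the
cokernel of $\partial$. The exact sequence of smooth representations
\[
0\to H_X\to N\to Z_0\to CH_0(X_F)_\Q\to0
\]
defines a class $e_X\in\Ext^2(CH_0(X_F)_\Q,H_X)$.

\begin{theorem}\label{thm-inject}
For every such surface $X$ and every $V$ in $\IG$, the map
\[
\Hom_G(H_X,V)\to\Ext^2_{\Sm}(C_X,V),\qquad\lambda\mapsto\lambda_*q^*e_X,
\]
is injective.
\end{theorem}

\begin{theorem}\label{thm-counter}
Let $E$ and $E'$ be elliptic curves over $\Q$ with distinct prime conductors, for
instance $11$ and $17$, and let $X=(E\times E')_k$.
\begin{enumerate}
\item We have $\Ext^2_{\IG}(C_X,\Q)=0$ and $\Ext^2_{\Sm}(C_X,\Q)\neq0$.
\item If $k$ embeds in $\C$, then $C_X$ has an irreducible admissible quotient
$B$ for which $\Ext^2_{\IG}(B,\Q)\to\Ext^2_{\Sm}(B,\Q)$ is not surjective.
\end{enumerate}
\end{theorem}

The proofs use the following three propositions. We assume them for now and
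prove them in subsections \ref{sec-curves}, \ref{sec-moving} and \ref{sec-reg}.

\begin{proposition}\label{prop-curves}
For a smooth projective irreducible curve $C$ over $k$, the map
$\Psi_C\to\Pic(C_F)_\Q$ is a stable equivalence.
\end{proposition}

The second one needs some notation. For an irreducible curve $C$ on $X_F$, let
$k_C\subset F$ be the algebraic closure of its field of definition over $k$. Call
$C$ \emph{movable} if $k_C\neq k$. A \emph{flag} $(C,x)$ consists of $C$ and an
$F$-point $x$ of its normalization. The flag is \emph{special} if $x$ is rational
over $k_C$, and \emph{generic} otherwise. Let $R_C\subset F(C)^\times_\Q$ consist
of the elements which have order zero at every special flag, and put
\[
\Gamma=\bigoplus_{C\text{ movable}}R_C\subset Z_1.
\]
This is a subrepresentation. Chains of this kind appear in Rovinsky's description
of $C_X$ in [R1, 6.17].

A generic flag on a movable curve $C$ lies over a point of $X$ which is generic
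over $k$. Indeed, the closure of this point over $k$ contains $C$, and it is not
equal to $C$. Hence $\dv(\Gamma)\subset\Psi_X$.

\begin{proposition}\label{prop-moving}
Every element of $H_X$ is represented by an element of $\Gamma$.
\end{proposition}

\begin{proposition}\label{prop-reg}
Let $X$ be as in Theorem \ref{thm-counter}.
\begin{enumerate}
\item There is a non-zero $G$-invariant linear form $\lambda\s H_X\to\Q$.
\item Suppose $k$ embeds in $\C$. Then there are surjections
$CH_0(X_F)_\Q\to\widetilde B\to B$ such that $B$ is irreducible and admissible,
and the kernel of $\widetilde B\to B$ has level at most one. The form $\lambda$
can be chosen so that $\lambda_*e_X$ is pulled back from
$\Ext^2(\widetilde B,\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-level}]
The case $i\le1$ holds because $\IG$ is a Serre subcategory. For a curve $C$, the
object $\Pic(C_F)_\Q$ is projective in $\IG$ by Theorem \ref{rov}. By Propositions
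\ref{prop-curves} and \ref{acyclic}, it also has no higher extensions by $V$ in
$\Sm$. Every abelian variety $A$ is an isogeny factor of a Jacobian, so $\Q$ and
$A(F)_\Q$ are summands of such objects. The exact sequence
\[
0\to A(k)_\Q\to A(F)_\Q\to A(F)/A(k)\to0
\]
then shows, in both categories, that $\Ext^i(A(F)/A(k),V)=0$ for $i\ge2$. The
same follows for direct sums of these, and for their extensions by trivial
representations.
\end{proof}

\begin{lemma}\label{perfect}
If $V$ is in $\IG$, then $\Hom_G(\Gamma,V)=0$.
\end{lemma}

\begin{proof}
Fix a movable curve $C$ and put $G'=G_{k_C}$. Then $V$ is homotopy invariant for
$G'$, and it suffices to show that $\Hom_{G'}(R_C,V)=0$. Apply Proposition
\ref{prop-curves} over $k_C$ to the normalization of $C$. The map there is
surjective with kernel $R_C/F^\times_\Q$, so
$\Hom_{G'}(R_C/F^\times_\Q,V)=0$.

Next let $\varphi\s F^\times_\Q\to V$ be $G'$-equivariant, and let $t$ be
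transcendental over $k_C$. Then $\varphi(t)$ lies in $V(k_C(t))=V^{G'}$. Since
$t^2$ is conjugate to $t$, we get $2\varphi(t)=\varphi(t)$. Such elements $t$
generate $F^\times$, so $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inject}]
Let $R$ be the kernel of $\Psi_X\to C_X$. It consists of rationally trivial
cycles, so its preimage $\widetilde R$ in $N$ is an extension
\[
0\to H_X\to\widetilde R\to R\to0 .
\]
The connecting map $\Ext^1(R,V)\to\Ext^2(C_X,V)$ sends $\lambda_*[\widetilde R]$
to $\pm\lambda_*q^*e_X$. It is injective, since $\Ext^1(\Psi_X,V)=0$ by
Proposition \ref{acyclic}. So if $\lambda_*q^*e_X=0$, then $\lambda$ extends to
an equivariant map $\widetilde\lambda\s\widetilde R\to V$.

By Lemma \ref{perfect} the composite $\Gamma\to\Psi_X\to C_X$ is zero. Hence
$\Gamma$ maps into $\widetilde R$. By the same lemma, $\widetilde\lambda$
vanishes on the image of $\Gamma$. This image contains $H_X$ by Proposition
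\ref{prop-moving}, so $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
The group $\Ext^2_{\IG}(C_X,\Q)$ vanishes because $C_X$ is projective. For
$\lambda$ as in Proposition \ref{prop-reg}, Theorem \ref{thm-inject} shows that
$\lambda_*q^*e_X\neq0$. This proves (1).

For (2), Theorem \ref{thm-level} applies to the kernel of $\widetilde B\to B$. It
shows that $\Ext^2(B,\Q)\to\Ext^2(\widetilde B,\Q)$ is surjective. So some class
in $\Ext^2(B,\Q)$ pulls back to the non-zero class $\lambda_*q^*e_X$ on $C_X$. A
class coming from $\Ext^2_{\IG}(B,\Q)$ would pull back to zero.
\end{proof}

The functor $D$ detects this example, and one part of the result can be stated
without reference to $G$.

\begin{corollary}\label{cor-hocolim}
For $X$ as in Theorem \ref{thm-counter}, we have $H_2(D\Psi_X)=0$ and
$H_2(DC_X)\ne0$. Moreover $\colim^2_{K\in\F}CH_0(X_K)_\Q\neq0$.
\end{corollary}

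\begin{proof}
The group $\Ext^2(\Psi_X,\Q)$ is zero, while the classes $\lambda_*q^*e_X$ and
$\lambda_*e_X$ are not. Now apply Proposition \ref{smith}.
\end{proof}

\begin{remark}\label{rem-open}
We do not know whether the injection in Theorem \ref{thm-inject} is surjective. A
natural replacement for the conjecture would be that extension groups in $\Sm$
between homotopy invariant objects agree with morphism groups in the triangulated
category of birational motives of [KS1]. No such comparison is proved here.
\end{remark}

\subsection{Proof of Proposition \ref{prop-curves}}\label{sec-curves}
Put $\Pi=\Pic(C_F)$. We compare the bar construction of $\Pi$ with two bar
constructions which are built from free representations. Let $g$ be the genus of
$C$ and put
\[
S=\coprod_{n>2g}\Sym^nC,\qquad P=\coprod_{n>2g}\Pic^nC .
\]
These are commutative semigroups, and addition maps a product of two components
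onto a component. So the faces of the bar construction preserve generic points.
This gives complexes $B_\bullet(S)$ and $B_\bullet(P)$ with
$B_p(S)=\Psi_{S^p}$ and $B_p(P)=\Psi_{P^p}$ for $p\ge0$.

\begin{lemma}\label{bar1}
The map $B_\bullet(S)\to B_\bullet(P)$ is a stable equivalence.
\end{lemma}

\begin{proof}
For $n>2g$ the map $\Sym^nC\to\Pic^nC$ is a Zariski locally trivial projective
bundle. So $S^p\to P^p$ is bijective on components and induces purely
transcendental extensions of function fields. Now use Corollary \ref{termwise}.
\end{proof}

The next lemma is a standard general position argument.

\begin{lemma}\label{bar2}
Give the exterior algebra $\Lambda^\bullet\Pi_\Q$ the zero differential. Then
$(a_1,\dots,a_p)\mapsto a_1\wedge\dots\wedge a_p$ defines an equivariant
quasi-isomorphism $B_\bullet(P)\to\Lambda^\bullet\Pi_\Q$.
\end{lemma}

\begin{proof}
The map factors through the full bar complex of the abelian group $\Pi$. On that
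complex it is a chain map, because multilinear functions are cocycles. It is a
quasi-isomorphism there, because its composite with the Pontryagin isomorphism
$\Lambda^p\Pi_\Q\cong H_p(\Pi,\Q)$ is multiplication by $p!$.

Now consider the standard resolution of $\Q$ over $\Q[\Pi]$. Take the subcomplex
spanned by those $(b_0,\dots,b_p)$ for which $(b_1-b_0,\dots,b_p-b_{p-1})$ is a
generic point of $P^p$. It consists of free modules, and its coinvariants form
$B_\bullet(P)$. Given finitely many such tuples, choose $n$ large and choose
$b\in(\Pic^nC)(F)$ generic over a field of definition of all their entries. Then
$b$ can be appended to each of them. So every cycle of the augmented subcomplex
is a boundary. The subcomplex is therefore another free resolution of $\Q$, and
$B_\bullet(P)$ is quasi-isomorphic to the full bar complex by its inclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curves}]
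Let $V$ be in $\IG$. The map $\Psi_C\to\Pi_\Q$ induces an isomorphism on
$\Hom_G(-,V)$ by Theorem \ref{rov} (3). By Proposition \ref{acyclic} it remains
to show that $\Ext^i(\Pi_\Q,V)=0$ for $i>0$.

A generic point of $\Sym^nC$ is a sum of generic points of $C$. This gives a map
$B_1(S)\to\Psi_C$, which kills boundaries. So there is a commutative square of
complexes
\[
\begin{CD}
B_\bullet(S) @>>> \Lambda^\bullet\Pi_\Q\\
@VVV @VVV\\
\Psi_C[1] @>>> \Pi_\Q[1].
\end{CD}
\]
The top map is a stable equivalence by Lemmas \ref{bar1} and \ref{bar2}. The
right map is the projection onto a summand. Hence the composite is injective on
$\Ext^{i+1}(-,V)$. Going the other way around the square, this injection of
$\Ext^i(\Pi_\Q,V)$ factors through $\Ext^i(\Psi_C,V)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-moving}}\label{sec-moving}
We first move a chain onto movable curves. Then we use tame symbols to remove its
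zeros and poles at special flags.

In this subsection a curve is an irreducible curve on $X_F$. The letters $L$ and
$L'$ denote algebraically closed subfields of $F$ of finite transcendence degree
over $k$. For $p\in X(F)$ let $k_p$ be the algebraic closure of $k(p)$. Two fields
are \emph{independent} over a common subfield if they are algebraically disjoint
over it. Fix a very ample line bundle $\mathcal O(1)$ on $X$ over $k$. We use
repeatedly that if a linear system is defined over $L$, then a member generic
over $L$ contains no $L$-point outside the base locus.

\begin{lemma}\label{independent}
Let $A$ and $B$ be curves such that $Lk_A$ and $Lk_B$ are independent over $L$,
and suppose $B$ is not defined over $L$. If $y\in A\cap B$ is not rational over
$L$, then the flags of $A$ over $y$ are generic.
\end{lemma}

\begin{proof}
Otherwise $y$ is rational over $k_A$, so $L(y)$ is independent of $Lk_B$ over
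$L$. The closure of $y$ over $L$ is then also its closure over $Lk_B$, and so it
lies in $B$. It has positive dimension, so it equals $B$. This contradicts the
assumption on $B$.
\end{proof}

\begin{lemma}\label{difference}
Any curve $A$ defined over $L$ is linearly equivalent to a difference $A_1-A_2$
of curves which contain no $L$-point and for which each $k_{A_i}$ is independent
of $L$ over $k$.
\end{lemma}

\begin{proof}
For large $m$, all line bundles algebraically equivalent to $\mathcal O(m)$ or to
$\mathcal O(m)(A)$ are very ample and have no higher cohomology. The effective
divisors in either class are then parametrized by an irreducible $k$-variety,
namely a projective bundle over a component of the Picard scheme. Choose
$\mathcal M$ generic over $L$ in the component of $\mathcal O(m)$. Then $\mathcal
M(A)$ is also generic over $L$ in its component. Take $A_1\in|\mathcal M(A)|$ and
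$A_2\in|\mathcal M|$, each generic over $L(\mathcal M)$. Each $A_i$ is a point of
its parameter variety which is generic over $L$. So it is smooth and irreducible
and has the stated properties.
\end{proof}

Let $Z_1'\subset Z_1$ be the sum of the terms belonging to movable curves.

\begin{lemma}\label{movable}
Every element of $Z_1$ is congruent modulo the image of $\partial$ to an element
of $Z_1'$.
\end{lemma}

\begin{proof}
Let $C$ be defined over $k$ and let $f\in F(C)^\times$. By Lemma \ref{difference}
there is a function $u$ with divisor $C-C_1+C_2$, where $C_1$ and $C_2$ are
movable. Choose $L$ over which $f$ and $u$ are defined. For large $m$ we can
write $f=(a/b)|_C$ with $a,b\in H^0(X_L,\mathcal O(m))$ not vanishing identically
on $C$. We may assume that the sections of $\mathcal O(m)$ vanishing on $C$ have
no other common zero. Add to $a$ and to $b$ such sections, chosen generically and
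independently over $L$. After this, $a$ and $b$ vanish at only finitely many
$L$-points. So no component of their divisors is defined over $L$. These
components are therefore movable and different from $C$, $C_1$ and $C_2$. Hence
$\partial\{u,a/b\}$ is the sum of $\pm(C,f)$ and an element of $Z_1'$.
\end{proof}

Let $\Theta\subset Z_1'$ be spanned by the elements $\partial\{u,v\}$ for which
all components of the divisors of $u$ and $v$ are movable. Let $\beta$ be the map
from $Z_1'$ to the vector space on the special flags of movable curves which
records orders of vanishing. Its kernel is $\Gamma$. For a special flag on a
movable curve, write $[C,x]$ for its class modulo $\beta(\Theta)$. For a generic
flag put $[C,x]=0$. We will show that $[C,x]$ depends only on the image of $x$ in
$X$. For distinct movable curves $A$ and $B$ define
\[
\langle A,B\rangle=\sum_x\ord_x(B)\,[A,x],
\]
where $x$ runs through the normalization of $A$ and $\ord_x(B)$ is the order at
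$x$ of a local equation of $B$.

\begin{lemma}\label{reciprocity}
For distinct movable curves, $\langle A,B\rangle=\langle B,A\rangle$.
\end{lemma}

\begin{proof}
Choose $L$ containing $k_A$ and $k_B$. Lemma \ref{difference} gives a function
$u$ with divisor $A-A_1+A_2$. Choose $L'$ containing $L$, $k_{A_1}$ and
$k_{A_2}$. The same lemma over $L'$ gives a function $v$ with divisor
$B-B_1+B_2$. These two divisors have no common component. Extending
$\langle\ ,\ \rangle$ bilinearly, the relation defined by $\partial\{u,v\}$ reads
\[
\langle\dv u,\dv v\rangle=\langle\dv v,\dv u\rangle .
\]
Consider a component of $\dv u$ and a component of $\dv v$, other than the pair
$A$, $B$. Both are movable, their fields of definition are independent over $k$,
and one of them contains no $k$-point. By Lemma \ref{independent}, applied over
$k$, all flags on either curve over their intersection are generic. So this pair
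contributes zero to both sides.
\end{proof}

\begin{lemma}\label{unibranch}
For each $p\in X(F)$ there is a class $[p]$ with the following property. If a
curve $C$ is not defined over $k_p$ and has exactly one branch $x$ at $p$, then
$[C,x]=[p]$. If $p$ is generic over $k$, then $[p]=0$.
\end{lemma}

\begin{proof}
Given $C$, choose $L$ containing $k_C$ and $k_p$. Let $A$ be generic over $L$
among the members of $|\mathcal O(1)|$ through $p$. It is a smooth movable curve,
and $k_pk_A$ is independent of $L$ over $k_p$. A point $y\ne p$ of $A\cap C$ is
not rational over $L$. So the flag of $C$ over $y$ is generic. The flag of $A$
over $y$ is generic by Lemma \ref{independent}, applied over $k_p$. Lemma
\ref{reciprocity} therefore reduces to
\[
(A\cdot C)_p\,[C,x]=(A\cdot C)_p\,[A,p].
\]
So $[C,x]=[A,p]$. One $A$ can be used for any two curves $C$, which proves the
first statement.

The first statement applies to $A$ itself, so $[p]=[A,p]$. If $p$ is generic over
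$k$, then $(A,p)$ is a generic point of the universal hyperplane section of $X$.
So the flag $(A,p)$ is generic and $[p]=0$.
\end{proof}

\begin{lemma}\label{allflags}
If $(C,x)$ is a flag on a movable curve and $x$ lies over $p$, then $[C,x]=[p]$.
\end{lemma}

\begin{proof}
Choose $L$ containing $k_C$ and $k_p$. Let $x_1,\dots,x_r$ be the branches of $C$
at $p$. They have irreducible equations $\varphi_1,\dots,\varphi_r$ in the
completed local ring of $X_L$ at $p$. Let $\mathfrak m$ be its maximal ideal. For
$n$ large, any element congruent to $\varphi_j$ modulo $\mathfrak m^n$ is again
irreducible, by finite determinacy of reduced plane curve germs. Such an element
has the same order as $\varphi_j$ on $x_i$ for $i\neq j$, and order at least $n$
on $x_j$.

For $m$ large, consider the sections of $\mathcal O(m)$ whose germ at $p$, in a
fixed local trivialization, is a scalar multiple of $\varphi_j$ modulo $\mathfrak
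m^n$. They form a linear system over $L$ of dimension at least three with $p$ as
its only base point, and the scalar is not always zero. Let $A_j$ be a member
which is generic over $L$. It is connected since it is ample. It is smooth away
from $p$ by Bertini's theorem, and it has one branch at $p$. So $A_j$ is
irreducible and has one branch at every point. Put $a_{ij}=\ord_{x_i}(A_j)$. The
diagonal entries are at least $n$ and the others do not depend on $n$, so we may
assume that the matrix $(a_{ij})$ is invertible.

The field $k_{A_j}$ has transcendence degree at least three over $k$. So it lies
in no field $k_y$, and Lemma \ref{unibranch} applies to every flag of $A_j$. A
point $y\neq p$ of $A_j\cap C$ is not rational over $L$. So it gives a generic
flag of $C$. In particular $y$ is generic over $k$, and $[A_j,y]=[y]=0$. Lemma
\ref{reciprocity} now gives
\[
\sum_ia_{ij}[C,x_i]=\langle C,A_j\rangle=\langle A_j,C\rangle
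=(A_j\cdot C)_p\,[p]=\sum_ia_{ij}[p]
\]
for every $j$. Hence $[C,x_i]=[p]$ for every $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-moving}]
By Lemma \ref{movable}, an element of $H_X$ is represented by some
$\xi=\sum_C(C,f_C)$ in $Z_1'$ with $\dv\xi=0$. By Lemma \ref{allflags}, the class
of $\beta(\xi)$ modulo $\beta(\Theta)$ is
\[
\sum_{(C,x)}\ord_x(f_C)[C,x]=\sum_p(\dv\xi)_p\,[p]=0 .
\]
So $\beta(\xi-\theta)=0$ for some $\theta\in\Theta$. Then $\xi-\theta$ lies in
$\Gamma$ and represents the same element of $H_X$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-reg}}\label{sec-reg}
Choose an algebraically closed subfield $k_0\subseteq k$ with an embedding in
$\C$. For the second part of the proposition take $k_0=k$. For a smooth
$k_0$-variety $Y$ write $H^n(Y)=H^n(Y(\C),\Q)$. To avoid a clash with the field
$F$, the Hodge filtration is denoted $\mathrm{Fil}$. For a mixed Hodge structure
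$V$ put $J(V)=V_\C/(\mathrm{Fil}^2+V)$. We suppress the factor $(2\pi i)^2$.
Deligne--Beilinson cohomology fits into natural exact sequences
\begin{equation}\label{deligne}
0\to J(H^{n-1}(Y))\to H^n_\cD(Y,\Q(2))\to H^n(Y)\cap\mathrm{Fil}^2\to0 ,
\end{equation}
see [EV, \S2].

We need the cycle class on $H^2(Y,\K_2)=CH^2(Y)$ and the regulator on
$H^1(Y,\K_2)$ to come from one natural zig-zag of complexes. We recall the
standard construction, see [EV, \S5] and [E]. The groups $H^*_\cD(Y,\Q(2))$ are
the hypercohomology of a complex $\Q(2)_\cD$ of Zariski sheaves which is natural
in $Y$. Its cohomology sheaves in degrees $0$ and $1$ are zero and the constant
sheaf $\C/\Q$. Its second cohomology sheaf $\cH^2_\cD$ receives the symbol map
from $\K_2$. This gives
\begin{equation}\label{zigzag}
\K_2[-2]\longrightarrow\cH^2_\cD[-2]\longleftarrow\tau_{\le2}\Q(2)_\cD
\longrightarrow\Q(2)_\cD .
\end{equation}
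A constant sheaf has no higher Zariski cohomology on $Y$, so the middle map is an
isomorphism on hypercohomology in degrees at least two. In degrees three and four
the zig-zag induces the regulator and the cycle class, up to sign.

Put $X_0=(E\times E')_{k_0}$ and $T=H^1(E)\otimes H^1(E')\subset H^2(X_0)$. Each
of the two curves has multiplicative reduction at a prime where the other has
good reduction. So neither has complex multiplication, and they are not isogenous
over $\C$. Their joint Hodge group is then $SL_2\times SL_2$. Hence $T$ is a
simple Hodge structure with endomorphism algebra $\Q$, and it contains no
non-zero Hodge class. The group $\{\pm1\}^2$ acts on $X_0$. A superscript minus
sign denotes the summand on which both generators act by $-1$. Thus
$H^n(X_0\times Y)^-=T\otimes H^{n-2}(Y)$.

The next statement follows from Beilinson's theorem on products of modular curves
[Be, \S6], by pushing forward along the modular parametrizations. See [BS] for an
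explicit treatment of products of elliptic curves. The regulator is detected by
$L'(T,1)$, which is non-zero.

\begin{theorem}[Beilinson]\label{beilinson}
The regulator $H^1(X_0,\K_2)_\Q\to H^3_\cD(X_0,\Q(2))^-=J(T)$ is non-zero.
\end{theorem}

The first part of the proposition is now a case of the rigidity of the regulator,
which is also due to Beilinson.

\begin{proof}[Proof of Proposition \ref{prop-reg} Part 1]
Let $U$ be a smooth connected $k_0$-variety. Then $T\otimes H^1(U)$ has weights
three and four, and its quotient of weight four is a sum of copies of $T(-1)$. A
rational vector in $\mathrm{Fil}^2$ maps to a Hodge class in this quotient, hence
to zero. So it lies in the part of weight three, where
$\mathrm{Fil}^2\cap\overline{\mathrm{Fil}^2}=0$. By (\ref{deligne}), pullback
from $X_0$ therefore identifies $H^3_\cD(X_0\times U,\Q(2))^-$ with $J(T)$.

Let $U$ run through the spectra of the smooth $k_0$-subalgebras of $F$. Passing
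to the colimit, the regulator gives a map $\rho\s H_X\to J(T)$ which is invariant
under $\Aut(F/k_0)$, and so under $G$. It is non-zero by Theorem \ref{beilinson}.
Take $\lambda=\mu\rho$ for a $\Q$-linear form $\mu$ on $J(T)$ with
$\mu\rho\neq0$.
\end{proof}

From now on $k_0=k$. Let $U$ run through the spectra of the smooth
$k$-subalgebras of $F$, with smooth transition maps. This is a filtered system on
which $G$ acts. Put
\[
H^2(F)=\colim_UH^2(U),\qquad \cH=\colim_UH^4_\cD(X\times U,\Q(2))^- .
\]
The cycle class and (\ref{deligne}) give equivariant maps
\[
CH_0(X_F)_\Q\longrightarrow\cH\longrightarrow T\otimes H^2(F).
\]
Let $\widetilde B$ be the image of the first map. Denote the composite by $\cl$,
and let $B$ be its image. Every element of $CH_0(X_F)_\Q$ comes from some $b\in
CH^2(X\times Y)_\Q$, where $Y$ is a smooth projective model of a subfield of $F$.
Then $\cl(b)$ is the image of the component of $b$ in $T\otimes H^2(Y)$. By
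Poincar\'e duality this component is the map of Hodge structures $T\to H^2(Y)$
induced by $b$.

\begin{lemma}\label{irreducible}
The representation $B$ is admissible and irreducible.
\end{lemma}

\begin{proof}
The image of $\colim_YH^2(Y)$ in $H^2(F)$ is admissible, see [R2, \S2.4]. Since
$T$ is finite dimensional, $B$ is admissible. By Theorem \ref{rov} (3), for any
smooth projective irreducible $Y$ the representation $CH_0(Y_F)_\Q$ is generated
by a generic point $\eta_Y$. So $B$ is generated by $\cl(\eta_X)$. This element
is non-zero, because non-zero regular $2$-forms have non-zero image in
$H^2(F)\otimes\C$.

Let $b\in CH^2(X\times Y)_\Q$ have $\cl(b)\neq0$. We must show that $\cl(b)$
generates $B$. View $b$ as a correspondence from $Y$ to $X$. The map $b^*\s T\to
H^2(Y)$ is non-zero, hence injective, and so $d=\dim Y\ge2$. Let $h$ be an ample
class on $Y$, and view $c=b\cdot h^{d-2}$ as a correspondence from $X$ to $Y$.
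For a non-zero regular $2$-form $\omega$ on $X$, the Hodge--Riemann relations
give
\[
\int_Xc^*b^*\omega\wedge\overline\omega
=\int_Yb^*\omega\wedge\overline{b^*\omega}\wedge h^{d-2}\neq0 .
\]
The complement of $T$ in $H^2(X)$ is spanned by divisor classes, so $c^*b^*$
preserves $T$. It therefore acts on $T$ by a non-zero rational number $a$, and
$\cl(b_*c_*\eta_X)=a\cl(\eta_X)$. The image of the equivariant map $b_*\s
CH_0(Y_F)_\Q\to CH_0(X_F)_\Q$ is generated by $b_*\eta_Y$, which is the element
defined by $b$. So the subrepresentation generated by $\cl(b)$ contains
$\cl(\eta_X)$.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $\widetilde B\to B$ has level at most one.
\end{lemma}

\begin{proof}
Let $b\in CH^2(X\times Y)_\Q$ have $\cl(b)=0$. After replacing $Y$ by a model of
a larger field, the component of $b$ in $T\otimes H^2(Y)$ dies on a dense open
subset of $Y$. So it lies in the tensor product of $T$ with the span of the
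divisor classes. It is a Hodge class, so it is zero. By (\ref{deligne}), the
image of $b$ in $\cH$ comes from $J(T\otimes H^1(Y))$. The kernel is therefore a
subquotient of $\colim_YJ(T\otimes H^1(Y))$.

Let $A$ run through the isogeny classes of simple abelian varieties over $k$.
Decomposing the Albanese variety of $Y$ up to isogeny, as in [R3, 1.1],
identifies this colimit with
\[
\bigoplus_AJ(T\otimes H^1(A))\otimes_{\operatorname{End}(A)_\Q}A(F)/A(k).
\]
This is a direct sum of irreducible representations of the form $A(F)/A(k)$.
Hence so is each of its subquotients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reg} Part 2]
By Lemmas \ref{irreducible} and \ref{kernel}, only the claim about $\lambda_*e_X$
remains. Apply derived global sections on $X\times U$ to (\ref{zigzag}), using
Godement resolutions, and tensor with $\Q$. The Gersten resolution is natural for
flat maps, and the Gersten complexes of the $X\times U$ have as colimit that of
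$X_F$. Pass to the colimit over $U$, truncate to cohomological degrees three and
four, and project to the minus summand. The result is a morphism in the derived
category of $\Sm$. Its source is the complex $N\to Z_0$. Its target has the two
cohomology groups $J(T)$ and $\cH$, and so defines a class
$e'\in\Ext^2(\cH,J(T))$.

Up to sign, this morphism induces $\rho$ and the cycle class on cohomology. Hence
$\rho_*e_X$ is the pullback of $\pm e'$ along $CH_0(X_F)_\Q\to\cH$. It follows
that $\lambda_*e_X=\mu_*\rho_*e_X$ is pulled back from the restriction of
$\pm\mu_*e'$ to $\widetilde B$.
\end{proof}

\begin{thebibliography}{KS2}

\bibitem[BS]{BS} S. Baba and R. Sreekantan, \emph{An analogue of circular units
for products of elliptic curves}, Proc. Edinb. Math. Soc. \textbf{47} (2004),
35--51.

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators and values of
$L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

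\bibitem[B\"o]{Bo} M. B\"okstedt, \emph{Topological Hochschild homology},
preprint, Bielefeld, 1985.

\bibitem[E]{E} H. Esnault, \emph{A note on the cycle map}, J. Reine Angew. Math.
\textbf{411} (1990), 51--65.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Deligne--Beilinson cohomology},
Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988,
43--91.

\bibitem[JR]{JR} U. Jannsen and M. Rovinsky, \emph{Smooth representations and
sheaves}, Mosc. Math. J. \textbf{10} (2010), 189--214. Numbering as in
arXiv:0707.3914.

\bibitem[KS1]{KS1} B. Kahn and R. Sujatha, \emph{Birational motives, II:
triangulated birational motives}, Int. Math. Res. Not. (2017), 6778--6831.

\bibitem[KS2]{KS2} B. Kahn and R. Sujatha, \emph{The derived functors of
unramified cohomology}, Selecta Math. \textbf{24} (2018), 1121--1155.

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in
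Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[R1]{R1} M. Rovinsky, \emph{Motives and admissible representations of
automorphism groups of fields}, Math. Z. \textbf{249} (2005), 163--221.

\bibitem[R2]{R2} M. Rovinsky, \emph{Representations of field automorphism
groups}, arXiv:math/0507388.

\bibitem[R3]{R3} M. Rovinsky, \emph{Stable birational invariants with Galois
descent and differential forms}, arXiv:1006.5348.

\bibitem[Sc]{Sc} S. Schwede, \emph{On the homotopy groups of symmetric spectra},
Geom. Topol. \textbf{12} (2008), 1313--1344.

\bibitem[Sh]{Sh} B. Shipley, \emph{Symmetric ring spectra and topological
Hochschild homology}, arXiv preprint, 1998. Published as \emph{Symmetric spectra
and topological Hochschild homology}, $K$-Theory \textbf{19} (2000), 155--183.

\end{thebibliography}
\end{document}
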